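\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xt}{\tilde{x}}
\newcommand{\xh}{\hat{x}}
\newcommand{\wup}{\|\widehat{w_{up}}\|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\detL}{\det\nolimits_L}
\DeclareMathOperator{\erfinv}{erfinv}

\title{A change of variables proof of the SOCP error characterization\\ in noisy compressed sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}\vspace{0.1in}

A sparse vector observed through a noisy under-determined Gaussian system is commonly estimated by minimizing the $\ell_1$ norm subject to a bound on the residual. Stojnic \cite{StoSocp} characterized the optimal value and the error of this second-order cone program (SOCP) through an auxiliary program that contains no random matrix. His proof and its later simplifications rest on Gordon's comparison inequality. We give a short proof that uses no comparison inequality, no minimax theorem and no a priori bound on the SOCP's solution. A change of variables in the optimality conditions shows that the law of the SOCP's solution is at most $O(\sqrt m)$ times the law of the auxiliary solution, where $m$ is the number of equations. The auxiliary solution concentrates because it is a stable function of its Gaussian input. The resulting estimates are uniform in the sparse vector, the noise level and the residual bound.

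\vspace{0.2in}\noindent{\bf Index Terms: Noisy linear systems; SOCP; $\ell_1$-optimization; change of variables; Gaussian concentration.}

\section{Introduction}\label{sec:intro}

The problem we study is the recovery of a vector $\xt\in\R^n$ with at most $k$ nonzero components from
\begin{equation}\label{eq:system}
y=A\xt+v,
\end{equation}
where $A$ is an $m\times n$ matrix and $v$ is noise. We work in the linear regime, where $m=\alpha n$ and $k=\beta n$ for fixed $\alpha,\beta\in(0,1)$. A standard estimate of $\xt$ is a solution $x_{socp}$ of
\begin{equation}\label{eq:socp}
\min_x\ \|x\|_1\qquad\mbox{subject to}\qquad\|y-Ax\|\le r .
\end{equation}
Here $r>0$, and $\|\cdot\|$ is the Euclidean norm.

For Gaussian $A$ and no noise, $\ell_1$-optimization recovers $\xt$ when $\alpha>\alpha_w$, where $\alpha_w\in(\beta,1)$ solves
\begin{equation}\label{eq:fund}
(1-\beta)\sqrt{2/\pi}\,e^{-\mu_0^2/2}=\mu_0\alpha_w,\qquad
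\mu_0=\sqrt2\,\erfinv\Big(\frac{1-\alpha_w}{1-\beta}\Big);
\end{equation}
see \cite{Don,Sto09}. With noise, Cand\`es, Romberg and Tao \cite{CRT} bounded the error of (\ref{eq:socp}) up to a constant factor. Bayati and Montanari \cite{BM} found the exact asymptotic error of the related LASSO by analyzing message passing. For (\ref{eq:socp}) itself, the main theorem of Stojnic \cite[Theorem 1]{StoSocp} locates both the optimal value and the norm of the error when $\alpha>\alpha_w$, with an exponentially small probability of failure.

The proof in \cite{StoSocp} builds on \cite{StoLasso}. It bounds the optimal value from both sides by Gordon's inequality \cite{Gor}, matches the two bounds, and argues that a wrong error norm would contradict them. The method was developed in \cite{OTH} and distilled by Thrampoulidis, Oymak and Hassibi \cite{TOH} into the convex Gaussian min-max theorem (CGMT); see also \cite{TAH,MM}. The CGMT is the simplest earlier route to such results that we know.

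We compare the solutions directly. The SOCP and the auxiliary program are both parametrized by a solution together with a subgradient. In these coordinates the two densities agree up to a constant and a Poisson probability, and we only need that a probability is at most one.

Several ideas in this argument are borrowed. Zhou \cite{Zhou} used the solution and its subgradient as coordinates to find the density of the LASSO for a fixed matrix. Working one face of the $\ell_1$ ball at a time is as in \cite{Don}. Our substitution is an elementary instance of the Kac--Rice method \cite{AW}, which was applied to smooth empirical risks in \cite{MBB} and, closest in aim to this paper, by Asgari, Montanari and Saeed \cite{AMS}. Those works obtain exponential rates from random matrix asymptotics, whereas here the determinant is explicit and cancels. Dominating a model by a more tractable one through a Kac--Rice count is familiar in spin glass theory; see e.g.\ \cite{Huang}. We do not know of an earlier appearance of the resulting comparison, Lemma \ref{lem:law}.

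The statement printed in \cite{StoSocp} needs two corrections, whichever proof is used. One of its expectations is infinite unless an exponentially unlikely event is discarded, and its relative error bounds can fail when the concentrating point is close to zero. We prove additive bounds for every $\xt$ and every $r$, and deduce the relative bounds whenever the concentrating point has its natural order. The remarks after Theorem \ref{thm:main} give the details.

Section \ref{sec:main} contains the proof and ends with the theorem. Section \ref{sec:relate} compares it with the CGMT route, and Section \ref{sec:discuss} comments on its scope.

\section{SOCP's performance analysis -- a change of variables}\label{sec:main}

Let the entries of $A$ be i.i.d.\ standard normal, and let $v\sim N(0,\sigma^2I_m)$, $\sigma>0$, be independent of $A$. By symmetry we take $\xt_i=0$ for $i\le n-k$ and $\xt_i\ge0$ for $i>n-k$. We assume $\alpha_w<\alpha<1$ and put
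\[
w_{socp}=x_{socp}-\xt,\qquad f_{obj}=\|x_{socp}\|_1-\|\xt\|_1,\qquad \tau=\sigma+r/\sqrt n .
\]
In the usual range $r=O(\sigma\sqrt n)$, the scale $\tau$ is of order $\sigma$. The letter $C$ denotes constants that depend only on $\alpha$ and $\beta$. An event has \emph{overwhelming probability} if it fails with probability at most $e^{-cn}$ for $n\ge n_0$, where $c>0$ and $n_0$ do not depend on $\xt,\sigma,r$.

The proof uses three textbook facts.
\begin{enumerate}
\item[(F1)] \emph{Multiplier rule} \cite[\S28]{Roc}. Let $\varphi:\R^n\to\R$ be convex, with $\varphi<r$ somewhere, and let $x\ne0$ minimize $\|\cdot\|_1$ on $\{\varphi\le r\}$. Then $\varphi(x)=r$. If $\varphi$ is differentiable at $x$, then $-\nabla\varphi(x)\in\mu\,\partial\|x\|_1$ for some $\mu>0$. (The multiplier $1/\mu$ is nonzero because $0\notin\partial\|x\|_1$.)
\item[(F2)] \emph{Change of variables} \cite[\S3.2]{Fed}. Let $\Psi$ be a smooth map from an $N$-dimensional submanifold of a Euclidean space to $\R^N$. For a Borel set $U$ and a Borel function $f\ge0$, one has $\int_{\Psi(U)}f\le\int_U(f\circ\Psi)\,|\det D\Psi|$, with equality if $\Psi$ is injective on $U$.
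\item[(F3)] \emph{Gaussian concentration} \cite{Led}. A $1$-Lipschitz function $f$ of a standard normal vector satisfies $P(|f-Ef|\ge\ell)\le2e^{-\ell^2/2}$ for all $\ell\ge0$. In particular its variance is at most $4$, and the distance to a set of probability at least $1/3$ has mean less than $2$.
\end{enumerate}

\subsection{Writing the optimality conditions}\label{sec:kkt}

To a point $x\in\R^n$ we attach
\[
w=x-\xt,\qquad\theta=(w,\sigma)\in\R^{n+1},\qquad t=\|\theta\|,\qquad\omega=\theta/t,
\]
and primes mark the same quantities for a point $x'$. The unit vector $\omega$ determines $x$, since its last coordinate is $\sigma/t$. The matrix $G=[A,\,-v/\sigma]$ has i.i.d.\ standard normal entries, and the constraint in (\ref{eq:socp}) reads $\|G\theta\|\le r$. For $\gamma>0$ and $a\in\R^{n+1}$, the \emph{auxiliary program} is
\begin{equation}\label{eq:aux}
\min_x\ \|x\|_1\qquad\mbox{subject to}\qquad\gamma t+a^T\theta\le r .
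\end{equation}
We write $\xh(\gamma,a)$ for its solution when there is exactly one.

Call $(x,q)$ a \emph{pair} if $x\ne0$ and $q\in\mu\,\partial\|x\|_1$ for some $\mu>0$. Put
\[
p=\big(-q,\ (r+q^Tw)/\sigma\big)\in\R^{n+1},\qquad\mbox{so that}\qquad p^T\theta=r .
\]
Almost surely $A$ has rank $m$, and then (\ref{eq:socp}) is strictly feasible. By (F1), each of its nonzero solutions belongs to a pair with
\begin{equation}\label{eq:kktP}
G\theta=ru,\qquad G^Tu=p\qquad\mbox{for some unit vector }u\in\R^m .
\end{equation}
Likewise, if (\ref{eq:aux}) is strictly feasible, each of its nonzero solutions belongs to a pair with
\begin{equation}\label{eq:kktQ}
a=p-\gamma\omega .
\end{equation}

Conversely, suppose that a pair satisfies (\ref{eq:kktQ}). Then $\gamma+a^T\omega=r/t$, so $x$ is feasible. If $\|x'\|_1\le\|x\|_1$, then $p^T\theta'=r-q^T(x'-x)\ge r$, and therefore
\begin{equation}\label{eq:growth}
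\gamma+a^T\omega'=\frac{p^T\theta'}{t'}+\gamma(1-\omega^T\omega')\ \ge\ \frac r{t'}+\frac\gamma2\|\omega-\omega'\|^2 .
\end{equation}
Such an $x'$ is infeasible unless $x'=x$. Hence $x=\xh(\gamma,a)$, and at most one pair satisfies (\ref{eq:kktQ}) for a given $(\gamma,a)$.

\subsection{Comparing the laws of the two solutions}\label{sec:law}

In this subsection $m\ge2$, $\gamma=\sqrt m$, and $a$ is a standard normal vector in $\R^{n+1}$, with density $\phi$. Fix a Borel set $X\subseteq\R^n$. We compare the probabilities that the two programs have a solution in $X$, one sign pattern at a time.

Let $z\in\{-1,0,1\}^n$ have support $S$ of size $s\ge1$. Let $\R^S$ be the space of vectors supported on $S$, and let $L=\R^S\cap z^\perp$, which has dimension $s-1$. The pairs with $\mathrm{sign}(x)=z$ and $x\in X$ form a Borel subset $U$ of the $(n+1)$-dimensional space $\R^S\times L^\perp$. Dots will denote differentials. For a positive semidefinite $n\times n$ matrix $M$, let $\detL M$ be the determinant of its compression to $L$ (equal to $1$ if $s=1$). Then, for $(x,q)\in U$,
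\begin{equation}\label{eq:det}
(\dot x,\dot q)\mapsto(\dot q+M\dot x,\ q^T\dot x)\quad\mbox{has absolute determinant}\quad\|q_S\|\detL M .
\end{equation}
Indeed, this map from $L^\perp\oplus L\oplus\R z$ to $L^\perp\oplus L\oplus\R$ is block triangular. Its diagonal blocks are the identity, the compression of $M$, and $\|q_S\|$. We abbreviate
\[
\Sigma=I_n-\frac{ww^T}{t^2},\qquad b=\frac{\sqrt m\,r}{t},\qquad J=\sigma^{-1}\phi(p)\,\|q_S\|\detL\Sigma .
\]
The factor $J$ will occur in both densities and never has to be evaluated.

\subsubsection{The auxiliary program}

Regard (\ref{eq:kktQ}) as a map $(x,q)\mapsto a$. It is injective on $U$ by Section \ref{sec:kkt}. The first $n$ coordinates of $\dot a$ are $-(\dot q+(b/r)\Sigma\dot x)$. Since $\theta^T\dot\omega=0$ and $p^T\theta$ is constant, we also have $\theta^T\dot a=-p^T\dot\theta=q^T\dot x$. Replacing the last coordinate of $\dot a$ by $\theta^T\dot a$ multiplies the Jacobian by $\sigma$. By (\ref{eq:det}) the Jacobian is therefore $\sigma^{-1}(b/r)^{s-1}\|q_S\|\detL\Sigma$. As $\|a\|^2=\|p\|^2-2b+m$, (F2) gives
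\begin{equation}\label{eq:rhoQ}
P\big(\mbox{some pair in $U$ satisfies (\ref{eq:kktQ})}\big)=\int_U\rho_{aux},\qquad
\rho_{aux}=J\,e^{b-m/2}\,(b/r)^{s-1}.
\end{equation}

\subsubsection{The SOCP}

Let $O_u$ be the reflection of $\R^m$ that exchanges $u$ with the first basis vector $e_1$, with $O_{e_1}=I$. Condition (\ref{eq:kktP}) says exactly that the first row of $O_uG$ is $p^T$ and that its other rows are orthogonal to $\theta$. In other words,
\begin{equation}\label{eq:subst}
G=O_u\begin{bmatrix}-q^T&p_{n+1}\\ B&-Bw/\sigma\end{bmatrix}\qquad\mbox{for some }B\in\R^{(m-1)\times n}.
\end{equation}
The variables $(x,q,u,B)$ have total dimension $m(n+1)$, as does $G$. The value $u=e_1$ thus contributes a null set of matrices, and elsewhere (\ref{eq:subst}) is smooth. We use it as a substitution in (F2).

To find the Jacobian, write $O_u\dot u=(0,\zeta)$ with $\zeta\in\R^{m-1}$. Differentiating $A^Tu=-q$ and $G\theta=ru$ gives
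\[
\dot A^Tu=-(\dot q+B^T\zeta),\qquad O_u\dot G\theta=(q^T\dot x,\ r\zeta-B\dot x).
\]
The first vector is the top row of $O_u\dot A$. The other rows of $O_u\dot A$ equal $\dot B$ plus terms free of $\dot B$. Since $\dot B$ is absent from the display, these rows contribute a factor $1$. Replacing the last column of $O_u\dot G$ by $O_u\dot G\theta$ multiplies the Jacobian by $\sigma^m$. So the Jacobian is $\sigma^{-m}$ times the absolute determinant of
\[
(\dot x,\dot q,\zeta)\mapsto(\dot q+B^T\zeta,\ q^T\dot x,\ r\zeta-B\dot x).
\]
After the shear $\zeta\to\zeta+B\dot x/r$ this map is block triangular. One block is $rI_{m-1}$, and the other is (\ref{eq:det}) with $M=B^TB/r$. The Jacobian is therefore
\[
\sigma^{-m}\,r^{m-s}\,\|q_S\|\detL(B^TB).
\]

Next, $\Sigma^{-1}=I_n+ww^T/\sigma^2$ and $\det\Sigma=\sigma^2/t^2$. Hence the standard normal density at the matrix (\ref{eq:subst}) equals $\phi(p)\,(\sigma^2/(2\pi t^2))^{(m-1)/2}$ times the density at $B$ of a matrix with i.i.d.\ $N(0,\Sigma)$ rows. Under the latter law, the Cauchy--Binet formula writes $\detL(B^TB)$ as a sum of $\binom{m-1}{s-1}$ squared minors, each of mean $(s-1)!\detL\Sigma$. For $s>m$ the sum is empty, so such sign patterns have probability zero. For $s\le m$ we integrate over $B$, and then over the unit sphere, whose area is $\kappa_m=2\pi^{m/2}/\Gamma(m/2)$. This gives
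\begin{equation}\label{eq:rhoP}
P\big(\mbox{some pair in $U$ satisfies (\ref{eq:kktP})}\big)\le\int_U\rho_{socp},\qquad
\rho_{socp}=J\,\frac{\kappa_m\,r^{m-s}}{(2\pi t^2)^{(m-1)/2}}\,\frac{(m-1)!}{(m-s)!}.
\end{equation}

\subsubsection{Taking the ratio}

Since $r/t=b/\sqrt m$, dividing the density in (\ref{eq:rhoP}) by the one in (\ref{eq:rhoQ}) leaves
\begin{equation}\label{eq:ratio}
\frac{\rho_{socp}}{\rho_{aux}}=K_m\,\frac{b^{m-s}e^{-b}}{(m-s)!}\le K_m,\qquad
K_m=\frac{\kappa_m\,(m-1)!\,e^{m/2}}{(2\pi m)^{(m-1)/2}} .
\end{equation}
By Stirling's formula, $K_m\sim2\sqrt{\pi m}$.

It remains to treat $x=0$, which is the unique solution of either program exactly when it is feasible. With $t$ and $\omega$ taken at $x=0$, the two conditions are $\|G\omega\|\le r/t$ and $\sqrt m+a^T\omega\le r/t$. The density of $\|G\omega\|$ at $\ell>0$ is
\[
\frac{\kappa_m\,\ell^{m-1}e^{-\ell^2/2}}{(2\pi)^{m/2}}
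=K_m\,\frac{(\sqrt m\,\ell)^{m-1}e^{-\sqrt m\,\ell}}{(m-1)!}\cdot\frac{e^{-(\ell-\sqrt m)^2/2}}{\sqrt{2\pi}},
\]
which is at most $K_m$ times the density of $\sqrt m+a^T\omega$. We have arrived at the following lemma.

\begin{lemma}\label{lem:law}
Let $2\le m\le n$ and let $a$ be standard normal in $\R^{n+1}$. For every Borel set $X\subseteq\R^n$,
\[
P\big(\mbox{\rm(\ref{eq:socp}) has a solution in }X\big)\le K_m\,P\big(\xh(\sqrt m,a)\mbox{\rm\ exists and lies in }X\big).
\]
\end{lemma}
\begin{proof}
Use (\ref{eq:rhoQ}), (\ref{eq:rhoP}) and (\ref{eq:ratio}), sum over $z$, and add the point $0$ if it lies in $X$. The auxiliary events in this sum are disjoint, because each prescribes a different sign pattern for $\xh(\sqrt m,a)$.
\end{proof}

\subsection{Controlling the auxiliary solution}\label{sec:auxsol}

\subsubsection{Using the $\ell_1$ threshold}

Following \cite{Sto09,CRPW}, we express the threshold as a distance. For $h\in\R^n$ let
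\[
D(h)=\min_{z\in Z}\|h+\mu_0z\|,\qquad Z=[-1,1]^{n-k}\times\{1\}^k\subseteq\partial\|\xt\|_1 .
\]
If $h$ is standard normal, the second equation in (\ref{eq:fund}) says that $\alpha_w=\beta+(1-\beta)P(|h_1|>\mu_0)$. Integration by parts and the first equation then give
\[
\frac{E\,D(h)^2}{n}=\beta(1+\mu_0^2)+(1-\beta)E(|h_1|-\mu_0)_+^2
=(1+\mu_0^2)\alpha_w-(1-\beta)\mu_0\sqrt{2/\pi}\,e^{-\mu_0^2/2}=\alpha_w .
\]
Let $\eta=\frac12\min\{\sqrt\alpha-\sqrt{\alpha_w},\,1-\sqrt\alpha\}>0$. Let $\cT$ be the set of inputs $(\gamma,a)$, with $a=(h,h_{n+1})$, such that
\begin{equation}\label{eq:typical}
D(h)+\eta\sqrt n\le\gamma\le\|h\|-\eta\sqrt n,\qquad\|a\|\le2\sqrt n .
\end{equation}
For independent standard normal $g\in\R^m$, $h\in\R^n$ and $h_{n+1}\in\R$, we will use the two inputs
\[
\iota_1=\big(\|g\|,(h,0)\big),\qquad\iota_2=\big(\sqrt m,(h,h_{n+1})\big).
\]
The first is the one in \cite{StoSocp}, and the second is the one in Lemma \ref{lem:law}. The functions $D(h)$, $\|g\|$ and $\|h\|$ are $1$-Lipschitz, with mean squares $\alpha_wn$, $\alpha n$ and $n$. By (F3), both inputs lie in $\cT$ with overwhelming probability.

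\subsubsection{Perturbing the input}

\begin{lemma}\label{lem:stable}
For $(\gamma,a)\in\cT$, the program {\rm(\ref{eq:aux})} is strictly feasible and has a unique solution, at which $t\le C\tau$. If also $(\gamma',a')\in\cT$ and $|\gamma-\gamma'|+\|a-a'\|\le\delta\sqrt n$ with $\delta\le1$, then
\[
\|\xh(\gamma,a)-\xh(\gamma',a')\|\le C\tau\sqrt\delta .
\]
\end{lemma}
\begin{proof}
Let $R=4\sigma/\eta$. At $w=-Rh/\|h\|$ we have $t\le R+\sigma$, so
\[
\gamma t+a^T\theta\le R(\gamma-\|h\|)+\sigma(\gamma+|h_{n+1}|)\le(4\sigma-\eta R)\sqrt n=0<r .
\]
Hence a solution $x$ exists, and $\|x\|_1\le\|\xt\|_1+R\sqrt n$. It is unique: this is clear if $x=0$, and follows from Section \ref{sec:kkt} otherwise. Let $z\in Z$ attain $D(h)$. At the solution, $z^Tw\le\|x\|_1-\|\xt\|_1\le R\sqrt n$, and so
\[
r\ge\gamma t+(h+\mu_0z)^Tw-\mu_0z^Tw+\sigma h_{n+1}\ge(\eta t-\mu_0R-2\sigma)\sqrt n .
\]
This proves $t\le C\tau$.

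Now let $x'=\xh(\gamma',a')$. By symmetry assume $\|x'\|_1\le\|x\|_1$. If $x=0$ there is nothing to prove. Otherwise (\ref{eq:growth}) and the feasibility of $x'$ for its own program give
\[
\frac r{t'}+\frac\gamma2\|\omega-\omega'\|^2\ \le\ \gamma+a^T\omega'\ \le\ \frac r{t'}+\delta\sqrt n .
\]
Since $\gamma\ge\eta\sqrt n$, we get $\|\omega-\omega'\|\le C\sqrt\delta$. Since $\gamma+a^T\omega=r/t$, the same display gives $|r/t-r/t'|\le(\delta+2\|\omega-\omega'\|)\sqrt n$. The last coordinate of $\omega-\omega'$ is $\sigma/t-\sigma/t'$. Together these bounds give $\tau|1/t-1/t'|\le C\sqrt\delta$. As $t,t'\le C\tau$, we conclude that
\[
\|x-x'\|=\|t\omega-t'\omega'\|\le|t-t'|+t'\|\omega-\omega'\|\le C\tau\sqrt\delta .\qedhere
\]
\end{proof}

\subsubsection{Identifying $\xi_{prim}$ and $\wup$}

The theorem in \cite{StoSocp} is phrased through the dual of (\ref{eq:aux}). With $\one$ the vector of ones, it uses
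\begin{equation}\label{eq:xi}
\xi_{prim}=\max_{\nu\ge0,\ \lambda\in[0,2]^n}\ \sigma\sqrt{\|g\|^2\nu^2-\|\nu h+\one-\lambda\|^2}-\lambda^T\xt-\nu r,
\end{equation}
where the square root is required to be real. For a maximizer $(\nu,\lambda)$ it sets
\begin{equation}\label{eq:wup}
\wup=\frac{\sigma\|\nu h+\one-\lambda\|}{\sqrt{\|g\|^2\nu^2-\|\nu h+\one-\lambda\|^2}} .
\end{equation}
If $\nu=0$ this quotient is $0/0$, and we assign it the value $\|\xt\|$.

\begin{lemma}\label{lem:dual}
If $\iota_1\in\cT$ and $x=\xh(\iota_1)$, then $\xi_{prim}=\|x\|_1-\|\xt\|_1$ and $\wup=\|x-\xt\|$.
\end{lemma}
\begin{proof}
Put $\gamma=\|g\|$ and $z=\one-\lambda\in[-1,1]^n$. The vector $d=\big(-\nu h-z,\ \sqrt{\gamma^2\nu^2-\|\nu h+z\|^2}\big)$ has norm $\nu\gamma$. The objective in (\ref{eq:xi}) equals
\[
\|x\|_1-\|\xt\|_1-\big(\|x\|_1-z^Tx\big)-\nu\big(r-\gamma t-h^Tw\big)-\big(\nu\gamma t-d^T\theta\big),
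\]
and all three brackets are nonnegative. If $x=0$, the last three terms vanish for $\nu=0$, $z=0$. If $x\ne0$, they vanish for $\nu=1/\mu$, $z=q/\mu$, because (\ref{eq:kktQ}) then gives $d=\nu\gamma\omega$. This proves the first claim, and shows that the three terms vanish at every maximizer. If $\nu>0$ there, equality in the Cauchy--Schwarz inequality makes $d$ a positive multiple of $(w,\sigma)$, so (\ref{eq:wup}) equals $\|w\|$. If $\nu=0$, then $z=0$, hence $x=0$ and $\|w\|=\|\xt\|$.
\end{proof}

\subsection{Putting the pieces together}\label{sec:pieces}

Let $\cE$ be the set of $(g,h)$ for which $\iota_1\in\cT$. It has overwhelming probability. We write $\bar E$ for expectation conditional on $\cE$.

\begin{theorem}\label{thm:main}
Let $\alpha_w<\alpha<1$ and $\epsilon>0$. There are $c>0$ and $n_0$, depending only on $\alpha,\beta,\epsilon$, such that the following holds for all $n\ge n_0$, all $\sigma,r>0$ and all $k$-sparse $\xt$ as above. With probability at least $1-e^{-cn}$, every solution of {\rm(\ref{eq:socp})} satisfies
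\begin{equation}\label{eq:main}
\big|f_{obj}-\bar E\xi_{prim}\big|\le\epsilon\tau\sqrt n,\qquad
\big|\,\|w_{socp}\|-\bar E\wup\,\big|\le\epsilon\tau .
\end{equation}
The same is true with $\xi_{prim}$ and $\wup$ in place of $f_{obj}$ and $\|w_{socp}\|$.

In particular, fix $\epsilon_0>0$ and let $c,n_0$ depend on it too. With the same probability,
\begin{equation}\label{eq:rel}
\begin{aligned}
\big|f_{obj}-\bar E\xi_{prim}\big|&\le\epsilon\,|\bar E\xi_{prim}|&&\mbox{if }|\bar E\xi_{prim}|\ge\epsilon_0\tau\sqrt n,\\
(1-\epsilon)\bar E\wup\le\|w_{socp}\|&\le(1+\epsilon)\bar E\wup&&\mbox{if }\bar E\wup\ge\epsilon_0\tau .
\end{aligned}
\end{equation}
\end{theorem}
\begin{proof}
Let $\psi(x)$ be either $(\|x\|_1-\|\xt\|_1)/\sqrt n$ or $\|x-\xt\|$. Both are $1$-Lipschitz and vanish at $\xt$. On $\cE$ put $Y=\psi(\xh(\iota_1))$. By Lemma \ref{lem:dual}, $Y$ is $\xi_{prim}/\sqrt n$ or $\wup$. By Lemma \ref{lem:stable}, $|Y|\le C\tau$. Let $Y_0$ be a median of $Y$ conditional on $\cE$. For large $n$, the sets $\cE\cap\{Y\ge Y_0\}$ and $\cE\cap\{Y\le Y_0\}$ each have probability at least $1/3$.

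Fix $\delta\in(0,1/4]$. By (F3), the following hold with overwhelming probability: $(g,h)$ is within $\delta\sqrt n$ of both sets, $|\|g\|-\sqrt m|$ and $|h_{n+1}|$ are at most $\delta\sqrt n$, and $\iota_1,\iota_2\in\cT$. Each $\iota_j$ is then within $4\delta\sqrt n$, in the sense of Lemma \ref{lem:stable}, of an input in $\cT$ where $\psi(\xh)\ge Y_0$ and of one where $\psi(\xh)\le Y_0$. That lemma gives
\[
|\psi(\xh(\iota_j))-Y_0|\le C\tau\sqrt\delta,\qquad j=1,2 .
\]
The case $j=1$ and the bound $|Y|\le C\tau$ show that $|\bar EY-Y_0|\le C\tau\sqrt\delta$ for large $n$. So if $\delta$ is small enough, then with overwhelming probability both $\xh(\iota_1)$ and $\xh(\iota_2)$ lie outside
\[
X=\{x:\ |\psi(x)-\bar EY|>\epsilon\tau\}.
\]
For $\iota_1$ this is the claim about $\xi_{prim}$ and $\wup$. For $\iota_2$ it gives (\ref{eq:main}) by Lemma \ref{lem:law}, since $K_m=O(\sqrt n)$. Finally, (\ref{eq:rel}) follows from (\ref{eq:main}) with $\epsilon\epsilon_0$ in place of $\epsilon$.
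\end{proof}

Theorem 1 of \cite{StoSocp} is (\ref{eq:rel}), printed with $E$ in place of $\bar E$ and without the two provisos. The following remarks explain these differences. They are not used in the proof.

\medskip\noindent\textbf{Remark 1 (the expectation).}
With positive probability $\sigma^2(\|g\|^2-\|h\|^2)>r^2$. Taking $\lambda=\one$ and $\nu\to\infty$ in (\ref{eq:xi}) then gives $\xi_{prim}=+\infty$. The unconditional mean is therefore infinite, and $E$ has to be read as a concentrating point. An event of this kind is also discarded in \cite[Section 2.3.1]{StoSocp}. Theorem \ref{thm:main} shows that $\bar E\xi_{prim}$ and $\bar E\wup$ are the concentrating points.

\medskip\noindent\textbf{Remark 2 (the provisos).}
Without a proviso both relative bounds are false. Take $\xt=0$ and let $r$ be the median of $\|v\|$. Then $f_{obj}$ and $\|w_{socp}\|$ vanish with probability $1/2$ and are positive otherwise, so no relative bound with $\epsilon<1$ holds around any point.

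For the objective, the bounds in \cite[Lemmas 4 and 7]{StoSocp} themselves carry additive errors $\epsilon\sqrt n$, so the argument there also needs a concentrating point of order $\sqrt n$. The additive form (\ref{eq:main}) covers in addition the optimal radius of \cite[Section 2.4.2]{StoSocp}, where the predicted limit of $f_{obj}/\sqrt n$ is zero.

For the error norm, the proviso excludes only cases in which the relative bound is false or the SOCP returns zero. Indeed, suppose that $\|w_{socp}\|=o(\tau)$ with overwhelming probability. The operator norm of $A$ is $O(\sqrt n)$ with overwhelming probability, so the residual norm is $\|v\|+o(\tau\sqrt n)$. Since $\|v\|$ exceeds any level $(1+o(1))\sigma\sqrt m$ with probability $e^{-o(n)}$, feasibility forces $\liminf r/(\sigma\sqrt m)>1$. With overwhelming probability the constraint is then slack, and so $x_{socp}=0$.

\section{Relating the proof to Gaussian comparison}\label{sec:relate}

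The CGMT compares optimal values. A proof of Theorem \ref{thm:main} along the lines of \cite{TOH,TAH,MM} therefore passes from the auxiliary program to the SOCP in four steps:
\begin{enumerate}
\item The problem is restricted to a compact set, and the restriction is later shown to be harmless. In \cite[Section 2.2]{StoSocp} boundedness of the error is assumed.
\item Gordon's inequality, which is proved for finite arrays and extended by approximation, bounds one tail of the optimal value.
\item A minimax theorem and a second use of Gordon's inequality bound the other tail.
\item A third use, on the set where the error norm is wrong, is combined with a growth estimate to pass from the value to the solution.
\end{enumerate}
Lemma \ref{lem:law} replaces all four steps, and its proof uses only the multiplier rule, a change of variables and the Cauchy--Binet formula. The remaining work is the concentration of the auxiliary solution, which either route needs. Here it follows from the one inequality (\ref{eq:growth}), with no reduction to scalar equations and no limiting distribution for the entries of $\xt$.

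\section{Discussion}\label{sec:discuss}

We obtained the characterization of the SOCP's objective and error from a comparison of two laws. Lemma \ref{lem:law} holds in finite dimensions, uses neither the sparsity of $\xt$ nor the threshold (\ref{eq:fund}), and allows any Borel set. Thus every property that $\xh(\sqrt m,a)$ has with overwhelming probability is inherited by $x_{socp}$. This includes discontinuous properties, such as bounds on the size of the support.

The computation does use the Gaussian noise, the Euclidean residual and the flat faces of the $\ell_1$ ball, so it does not replace the CGMT for general losses and regularizers. We have not treated the variant with known signs \cite[Section 3]{StoSocp}, where feasibility needs a separate analysis.

\begin{thebibliography}{99}\small

\bibitem{AMS} K. Asgari, A. Montanari, and B. Saeed. Local minima of the empirical risk in high dimension: General theorems and convex examples. arXiv:2502.01953, 2025.

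\bibitem{AW} J.-M. Aza\"{\i}s and M. Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

\bibitem{BM} M. Bayati and A. Montanari. The LASSO risk for Gaussian matrices. \emph{IEEE Trans. Inform. Theory}, 58, 2012.

\bibitem{CRT} E. Cand\`es, J. Romberg, and T. Tao. Stable signal recovery from incomplete and inaccurate measurements. \emph{Comm. Pure Appl. Math.}, 59, 2006.

\bibitem{CRPW} V. Chandrasekaran, B. Recht, P. Parrilo, and A. Willsky. The convex geometry of linear inverse problems. \emph{Found. Comput. Math.}, 12, 2012.

\bibitem{Don} D. Donoho. High-dimensional centrally symmetric polytopes with neighborliness proportional to dimension. \emph{Discrete Comput. Geom.}, 35, 2006.

\bibitem{Fed} H. Federer. \emph{Geometric Measure Theory}. Springer, 1969.

\bibitem{Gor} Y. Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math.\ 1317. Springer, 1988.

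\bibitem{Huang} B. Huang. Capacity threshold for the Ising perceptron. In \emph{Proc. FOCS}, 2024.

\bibitem{Led} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. Amer. Math. Soc., 2001.

\bibitem{MBB} A. Maillard, G. Ben Arous, and G. Biroli. Landscape complexity for the empirical risk of generalized linear models. arXiv:1912.02143, 2019.

\bibitem{MM} L. Miolane and A. Montanari. The distribution of the Lasso: Uniform control over sparse balls and adaptive parameter tuning. arXiv:1811.01212, 2018.

\bibitem{OTH} S. Oymak, C. Thrampoulidis, and B. Hassibi. The squared-error of generalized LASSO: A precise analysis. arXiv:1311.0830, 2013.

\bibitem{Roc} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Sto09} M. Stojnic. Various thresholds for $\ell_1$-optimization in compressed sensing. arXiv:0907.3666, 2009.

\bibitem{StoLasso} M. Stojnic. A framework to characterize performance of LASSO algorithms. arXiv:1303.7291, 2013.

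\bibitem{StoSocp} M. Stojnic. A performance analysis framework for SOCP algorithms in noisy compressed sensing. arXiv:1304.0002, 2013.

\bibitem{TAH} C. Thrampoulidis, E. Abbasi, and B. Hassibi. Precise error analysis of regularized $M$-estimators in high-dimensions. arXiv:1601.06233, 2016.

\bibitem{TOH} C. Thrampoulidis, S. Oymak, and B. Hassibi. The Gaussian min-max theorem in the presence of convexity. arXiv:1408.4837, 2014.

\bibitem{Zhou} Q. Zhou. Monte Carlo simulation for Lasso-type problems by estimator augmentation. arXiv:1401.4425, 2014.

\end{thebibliography}

\end{document}
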